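\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HF}{\mathbb H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pm}{\mathbb P^{\uparrow}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\nk}{\mathfrak n}
\newcommand{\Nk}{\mathfrak N}
\newcommand{\ck}{\mathfrak c}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}
\newcommand{\st}[1]{{}^{*}\!#1}

\begin{document}

\title[Quasi-selective ultrafilters and numerosities: short proofs]
{Quasi-selective ultrafilters and asymptotic numerosities: short proofs}
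\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blass, Di Nasso and Forti proved that the asymptotic numerosities of sets of
tuples of natural numbers correspond exactly to the quasi-selective
ultrafilters. They also proved that, under the Continuum Hypothesis, every
selective ultrafilter lies below a quasi-selective, weakly Ramsey ultrafilter
that is not selective. We give short proofs of both theorems. The first is
derived directly from the axioms, with no formal power series. The second is
derived from the uniqueness of saturated models, with no finite Ramsey
combinatorics.
\end{abstract}

\maketitle

\section*{Introduction}

The connection between special ultrafilters and notions of size for which a
proper part is smaller than the whole goes back to V.~Benci and M.~Di Nasso
\cite{bd}, who showed that numerosities of labelled sets exist exactly when
selective ultrafilters do. Di Nasso \cite{dn} then studied the related ``fine
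densities'' of subsets of $\N$. For subsets of the spaces $\N^k$, the relevant
ultrafilters were identified by A.~Blass, M.~Di Nasso and M.~Forti \cite{bdf},
who named them \emph{quasi-selective}.

The main theorem of \cite{bdf} is a one-to-one correspondence between
quasi-selective ultrafilters and \emph{asymptotic equinumerosities}, under
which numerosities become hypernatural numbers. A companion theorem shows that,
under the Continuum Hypothesis \CH, these ultrafilters need not be selective.
We prove both in full, and we use no result of \cite{bdf}.

The original proof of the correspondence first constructs the ordered ring of
an arbitrary equinumerosity. It then presents that ring as the quotient of a
ring of noncommutative power series by a ``gauge ideal'', and finally evaluates
the series to obtain integer sequences. Forti and G.~Morana Roccasalvo
\cite{fm} use a similar method for a wider family of sets. We bypass all of
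this. Two lines show that an asymptotic equinumerosity depends only on the
counting functions of the sets. Since counting functions can be realized by
disjoint sets at will, the axioms then translate directly into the properties
of an ideal of sequences. We keep from \cite{bdf} the passage from this ideal
to an ultrafilter through zero-sets, and the choice of subsets layer by layer.

The original construction under \CH\ adapts the methods of Blass \cite{bl74}
and N.~Rosen \cite{ros}; see \cite{fo,tr} for later work in this direction. It
uses a norm on finite sets defined by iterated partition relations, a growth
condition on this norm, a recursion of length $\omega_1$, and an estimate of
the number of ways in which a point can be colored against earlier points. Our
construction needs none of these. A selective ultrafilter $\U$ itself provides
a family of hyperfinite sets with all the required properties except countable
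directedness. Passing to an ultrapower supplies that property, and \CH\ carries
the new family back to the original model.

The tools of this argument are classical. Expanding a saturated model by means
of an isomorphism is the usual proof of its resplendency. Obtaining homogeneous
sets that are large compared with their least element by overspill from a cut
comes from the work of L.~Kirby, J.~Paris and L.~Harrington \cite{kp,ph}, and
such large sets are also what ensures quasi-selectivity in \cite{bdf}. As far
as we know, the construction of ultrafilters on $\N$ by this combination is
new.

\smallskip
Section \ref{qsu} contains three elementary facts on ultrafilters, and Section
\ref{con} the construction under \CH. In Section \ref{equi} we recall the
axioms of equinumerosity and describe the counting functions. The
correspondence is proved in Section \ref{asy}, independently of Section
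\ref{con}. Section \ref{fin} contains some final remarks.

\smallskip
Our references are \cite{ck} for ultrapowers and saturation, and \cite{bo} for
selective ultrafilters. Statements of \cite{bdf} are numbered as in its 2010
arXiv version.

\section{Quasi-selective ultrafilters}\label{qsu}

Let $\N=\{0,1,2,\dots\}$ and $\N^+=\N\setminus\{0\}$. Two functions are
\emph{$\U$-equivalent} if they agree on a set in the filter $\U$.

\begin{definition}
Let $\U$ be a nonprincipal ultrafilter on $\N$.
\begin{itemize}
\item $\U$ is \emph{selective} if every finite coloring of $[\N]^2$ has a
homogeneous set in $\U$.
\item $\U$ is \emph{weakly Ramsey} if every finite coloring of $[\N]^2$ takes
at most two values on the pairs from some set in $\U$.
\item $\U$ is \emph{quasi-selective} if each $f:\N\to\N$ with $f\le\mathrm{id}$
is $\U$-equivalent to a nondecreasing function.
\end{itemize}
\end{definition}

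If $f\le\mathrm{id}$ is nondecreasing on $A$, then
$n\mapsto\max\{f(a)\mid a\in A,\ a\le n\}$, with $\max\emptyset=0$, is
nondecreasing, is bounded by the identity, and agrees with $f$ on $A$. So
quasi-selectivity says that each $f\le\mathrm{id}$ is nondecreasing on some set
in $\U$, and the equivalent function can be taken $\le\mathrm{id}$.

The first two assertions below are in \cite[Section 1]{bdf}, and the third is
standard.

\begin{lemma}\label{basic}
\mbox{}
\begin{enumerate}
\item If $\U$ is quasi-selective and $0\le f(n)<(n+1)^k$ for all $n\ge1$, then
$f$ is $\U$-equivalent to a nondecreasing function with the same bounds.
\item Quasi-selective ultrafilters are P-points.
\item If $\U$ is selective and $B_m\in\U$ for all $m\in\N$, then there is
$B\in\U$ such that $n\in B_m$ whenever $m<n$ are in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f(n)=\sum_{i<k}d_i(n)(n+1)^i$ in base $n+1$, so that $d_i(n)\le n$.
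Replace each $d_i$ by an equivalent nondecreasing function $\le\mathrm{id}$.

(2) Given a partition of $\N$ with no piece in $\U$, send each number to the
minimum of its piece. This map is nondecreasing on some $A\in\U$. It is not
eventually constant on $A$, so $A$ meets each piece in a finite set.

(3) Color $\{m<n\}$ according to whether $n\in B_m$, and let $B\in\U$ be
homogeneous. The color is ``yes'', because $B\cap B_{\min B}$ is infinite.
\end{proof}

\section{A construction of quasi-selective ultrafilters}\label{con}

In this section we prove the following result, which is
\cite[Theorem 2.1]{bdf}.

\begin{theorem}\label{constr}
Assume \textup{\CH}, and let $\U$ be selective. Then there are an ultrafilter
$\V$ on $\N$ and a map $p:\N\to\N$ such that $p(\V)=\U$ and $\V$ is
quasi-selective and weakly Ramsey, but not selective.
\end{theorem}

Besides \L o\'s's theorem, we use two textbook facts about structures in a
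countable language \cite[Theorems 6.1.1 and 5.1.13]{ck}.
\begin{itemize}
\item An ultrapower modulo a nonprincipal ultrafilter on $\N$ is
$\aleph_1$-saturated.
\item Elementarily equivalent $\aleph_1$-saturated structures of cardinality
$\aleph_1$ are isomorphic.
\end{itemize}

Let $(\HF,\in)$ be the structure of the hereditarily finite sets. The natural
numbers, their order, finite functions and cardinality are all definable in it.
Let $M=\HF^{\N}/\U$, with $\in$ as its only relation. A \emph{hyperfinite set}
is an element $S=[s_n]$ of $M$, where the $s_n$ are finite subsets of $\N$. We
identify $S$ with the set of its members in $M$, and we compute $|S|$, $\min S$
and $[S]^2$ in $M$. For $X\subseteq\N$ put $\st X=X^{\N}/\U$. Then
$S\cap\st X=[s_n\cap X]$ is hyperfinite, and
\[
S\subseteq\st X\iff\{n\mid s_n\subseteq X\}\in\U .
\]

\begin{lemma}\label{family}
Under \textup{\CH}, there is a nonempty family $\W$ of nonempty hyperfinite
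sets such that, for every $S\in\W$:
\begin{enumerate}
\item[\ax{W1}] $S\cap T\in\W$ for all $T\in\W$;
\item[\ax{W2}] if $T$ is hyperfinite, then $S\cap T\in\W$ or
$S\setminus T\in\W$;
\item[\ax{W3}] if $r\in\N$, every coloring $G:[S]^2\to r$ in $M$ has a
homogeneous set $T\subseteq S$ in $\W$;
\item[\ax{W4}] $|S|>\min S+1$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[\ax{W5}] any countably many members of $\W$ have a common subset in $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the family
\[
\W_0=\{S\text{ hyperfinite}\mid S\cap\N\in\U\}.
\]
It contains $[0,d]$ for every nonstandard $d$, and it satisfies \ax{W1} and
\ax{W2} because $\U$ is an ultrafilter. It satisfies \ax{W4} because its
members are infinite and have a standard minimum. For \ax{W3}, selectivity
gives a $G$-homogeneous set $A\subseteq S\cap\N$ in $\U$. The set
$S\cap\st A\cap[0,k]$ is homogeneous for every standard $k$, hence by overspill
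for some nonstandard $k$. For that $k$ it includes $A$, so it is in $\W_0$.

Now let $(M',\W')=(M,\W_0)^{\N}/\U$, where $\W_0$ is a unary predicate. All the
requirements except \ax{W5} are expressed by first-order sentences in $\in$ and
this predicate, so they hold in $(M',\W')$. Condition \ax{W5} holds there too,
by \ax{W1} and $\aleph_1$-saturation. The $\in$-structures $M$ and $M'$ are
elementarily equivalent, $\aleph_1$-saturated, and of cardinality
$\ck=\aleph_1$. Let $\W$ be the image of $\W'$ under an isomorphism $M'\to M$.
\end{proof}

Fix such a family, and define
\[
\V=\{X\subseteq\N\mid S\subseteq\st X\text{ for some }S\in\W\}.
\]
By \ax{W1}, $\V$ is a proper filter. By \ax{W2}, applied to $T=S\cap\st X$, it
is an ultrafilter. By \ax{W4}, it contains no singleton. Everything else will
follow from the next proposition.

\begin{proposition}\label{blocks}
Let $F$ be a finite coloring of $[\N]^2$. There are colors $i,j$, a set
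$B\in\U$, and nonempty finite ``blocks'' $s_n\subseteq\N$, for $n\in B$, such
that:
\begin{enumerate}
\item $|s_n|>\min s_n+1$, and all pairs from $s_n$ have color $i$;
\item if $m<n$, $a\in s_m$ and $b\in s_n$, then $a<b$ and $F\{a,b\}=j$;
\item $\bigcup_{n\in A\cap B}s_n\in\V$ for every $A\in\U$;
\item every set in $\V$ meets infinitely many blocks in at least two points.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\V$ is a nonprincipal ultrafilter, there are colors $j_a$, for $a\in\N$,
and a color $j$ such that the sets
\[
C_a=\{b>a\mid F\{a,b\}=j_a\}\qquad\text{and}\qquad C=\{a\mid j_a=j\}
\]
all belong to $\V$. By \ax{W5} and \ax{W3}, there is $S=[s_n]\in\W$ that is
included in $\st C$ and in every $\st{C_a}$, and is homogeneous, say of color
$i$, for the coloring $[F{\restriction}[s_n]^2]\in M$.

By \ax{W4} and \L o\'s's theorem, the set $B'$ of those $n$ for which (1) holds
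and $s_n\subseteq C$ is in $\U$. For each $m$ the set $s_m$ is finite, so
\[
B_m=\{n\mid s_n\subseteq C_a\text{ for all }a\in s_m\}\in\U .
\]
Take $B$ as in Lemma \ref{basic}(3), and intersect it with $B'$. Then (1) and
(2) hold.

If $X$ is the union in (3), then $s_n\subseteq X$ for all $n\in A\cap B$, so
$S\subseteq\st X$ and $X\in\V$. Finally, if $X\in\V$, then $S\cap\st X$
includes a member of $\W$ by \ax{W1}. By \ax{W4}, $|s_n\cap X|\ge2$ for
$\U$-almost all $n$, which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{constr}]
In Proposition \ref{blocks}, the union $H$ of the blocks is in $\V$, and its
pairs have only the colors $i$ and $j$. So $\V$ is weakly Ramsey.

Fix the blocks given by any one coloring, and let $p$ be equal to $n$ on $s_n$
and to $0$ outside $H$. By (3), $p(\V)=\U$. By (4), $p$ is neither constant nor
one-to-one on a set in $\V$. So the coloring of $\{a,b\}$ according to whether
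$p(a)=p(b)$ shows that $\V$ is not selective.

Given $f\le\mathrm{id}$, color $\{a<b\}$ red if $f(a)>f(b)$ and blue otherwise,
and apply the proposition to this coloring. If $j$ were red, the numbers
$f(\min s_n)$ would form an infinite strictly decreasing sequence. If $i$ were
red, $f$ would take $|s_n|$ distinct values on $s_n$, all at most
$f(\min s_n)\le\min s_n$, contrary to (1). So both colors are blue, and $f$ is
nondecreasing on the union of the blocks. Thus $\V$ is quasi-selective.
\end{proof}

We also recover \cite[Theorem 1.10]{bdf}. The reversal of blocks in the proof
is a variant of the device used in \cite[Proposition 1.9]{bdf} and in
\cite{fo}.

\begin{corollary}
Under \textup{\CH}, there are $2^{\ck}$ isomorphism classes containing both a
non-selective quasi-selective ultrafilter and a P-point that is not
quasi-selective.
\end{corollary}

\begin{proof}
\CH\ implies that there are $2^{\ck}$ selective ultrafilters \cite{bl73}. The
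members of a single isomorphism class have only $\ck$ images under maps
$\N\to\N$. So the ultrafilters $\V$ built above fall into $2^{\ck}$ classes.

Fix one such $\V$, with blocks $s_n$ and their union $H$. For $x\in s_n$ put
$\sigma(x)=(m+1)^2-x$, where $m=\max s_n$, and put $\sigma=0$ outside $H$.
Since $x\le m^2<\sigma(x)\le(m+1)^2$, the map $\sigma$ is one-to-one on $H$. So
$\sigma(\V)$ is isomorphic to $\V$, and it is a P-point by Lemma
\ref{basic}(2). The inverse of $\sigma{\restriction}H$, extended by $0$, is
bounded by the identity and strictly decreasing on each $\sigma[s_n]$. By
Proposition \ref{blocks}(4), it is not nondecreasing on any set in
$\sigma(\V)$.
\end{proof}

\section{Equinumerosity and counting functions}\label{equi}

A \emph{point set} is a subset of some $\N^k$, with $k\ge1$. Products are
formed by concatenating tuples. For $X\subseteq\N^k$ put
$X_n=X\cap\{0,\dots,n\}^k$. The following notion is that of \cite{bdf}.

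\begin{definition}
An \emph{asymptotic equinumerosity} is an equivalence relation $\approx$ on the
point sets with the following properties.
\begin{enumerate}
\item[\ax{E0}] If $|X_n|\le|Y_n|$ for all $n\in\N$, then $X\approx Z$ for some
$Z\subseteq Y$.
\item[\ax{E1}] $X\approx Y\iff X\setminus Y\approx Y\setminus X$.
\item[\ax{E2}] For all $X,Y$, exactly one of the following holds:
$X\approx Y$; $X'\approx Y$ for some $X'\subsetneq X$; $X\approx Y'$ for some
$Y'\subsetneq Y$.
\item[\ax{E3}] $X\times\{P\}\approx\{P\}\times X\approx X$ for every point $P$.
\item[\ax{E4}] If $X\approx X'$ and $Y\approx Y'$, then
$X\times Y\approx X'\times Y'$.
\end{enumerate}
The class $\nk(X)$ of $X$ is its \emph{numerosity}, and $\Nk$ is the set of
numerosities.
\end{definition}

The sum of numerosities is given by disjoint unions within one $\N^k$, and
their product by Cartesian products. We put $\nk(X)<\nk(Y)$ if $X$ is
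equinumerous to a proper subset of $Y$. That these definitions are well posed
will be part of the conclusion of Theorem \ref{main}.

Let $\Pp$ be the ring of polynomially bounded sequences $f:\N^+\to\Z$, that is,
those for which some $k$ satisfies $|f(n)|<(n+1)^k$ for all $n\ge 1$. We order
$\Pp$ pointwise. Let $\Pm$ be the set of its non-negative nondecreasing
members. The \emph{counting function} of a point set $X$ is
\[
c_X(n)=|X_n|\qquad(n\ge1).
\]
Clearly $c_X\in\Pm$ and $c_{X\times Y}=c_Xc_Y$, and counting functions add on
disjoint unions.

We leave out $n=0$ because $|X_0|$ can only be $0$ or $1$. This does no harm:
\ax{E0} remains true under the hypothesis $c_X\le c_Y$, as one sees by applying
it to $X\times\{1\}$ and $Y$ and using \ax{E3}. We shall use it in this form.

\begin{lemma}\label{count}
\mbox{}
\begin{enumerate}
\item Any $a_1,\dots,a_r\in\Pm$ are the counting functions of pairwise disjoint
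point sets of the same dimension.
\item For all $f,g\in\Pp$ there is $a\in\Pm$ with $a+f,\,a+g\in\Pm$. In
particular, every member of $\Pp$ is a difference of two counting functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Give all sequences the value $0$ at $0$.

(1) Choose $k$ such that $\sum_ia_i(n)<(n+1)^k$ for all $n\ge1$. For each
$n\ge1$, put $a_i(n)-a_i(n-1)$ points of $\{n\}\times\{0,\dots,n\}^k$ into the
$i$-th set, using no point twice.

(2) Take $a(n)=\sum_{m=1}^n\bigl(|f(m)-f(m-1)|+|g(m)-g(m-1)|\bigr)$.
\end{proof}

\begin{lemma}\label{layers}
Suppose that $c_Y-c_X$ is non-negative and nondecreasing on an infinite set
$B\subseteq\N^+$. Then there are $Z\subseteq Y$ and a bijection $\sigma:X\to Z$
such that $\sigma[X_n]=Z_n$ for all $n\in B$. If $c_X=c_Y$ on $B$, then $Z=Y$.
\end{lemma}

\begin{proof}
Let $B=\{n_1<n_2<\cdots\}$. Partition $X$ into the finite layers
$X_{n_1}$, $X_{n_2}\setminus X_{n_1},\dots$, and likewise $Y$. By hypothesis,
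each layer of $X$ injects into the corresponding layer of $Y$. Let $\sigma$ be
the union of these injections and $Z$ its range. If $c_X=c_Y$ on $B$, all the
injections are onto.
\end{proof}

\section{Asymptotic numerosities and quasi-selective ultrafilters}\label{asy}

For a nonprincipal ultrafilter $\U$, let $\Pp_\U$ be the initial segment of
$\N^{\N}/\U$ formed by the classes of the non-negative members of $\Pp$. The
following theorem comprises \cite[Corollaries 5.3 and 5.5]{bdf}.

\begin{theorem}\label{main}
The formula
\begin{equation}\label{sharp}
X\approx Y\iff\{n\mid |X_n|=|Y_n|\}\in\U
\end{equation}
defines a bijection between the quasi-selective ultrafilters $\U$ and the
asymptotic equinumerosities $\approx$. When $\U$ and $\approx$ correspond:
\begin{enumerate}
\item $\nk(X)\mapsto[c_X]_\U$ is an isomorphism of ordered semirings from $\Nk$
onto $\Pp_\U$;
\item $X\approx Y$ if and only if some bijection $\sigma:X\to Y$ satisfies
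$\{n\mid\sigma[X_n]=Y_n\}\in\U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\approx$ be an asymptotic equinumerosity. We obtain $\U$ in four steps.

\smallskip
\emph{Step 1. If $c_X\le c_Y\le c_Z$ and $X\approx Z$, then $X\approx Y$.}

By \ax{E0}, $X\approx Y'\subseteq Y$ and $Y\approx Z'\subseteq Z$ for some
$Y',Z'$. By the second relation and \ax{E2}, no proper subset of $Y$ is
equinumerous to $Z$. Since $Y'\approx Z$, we get $Y'=Y$.

Taking $Z=X$, we see that sets with the same counting function are
equinumerous. By Lemma \ref{count}(1), we can therefore define an equivalence
relation on $\Pm$ by letting $c_X\sim c_Y$ mean $X\approx Y$.

\smallskip
\emph{Step 2. The set $I=\{a-b\mid a\sim b\}$ is an ideal of $\Pp$, and
$a-b\in I$ implies $a\sim b$ for $a,b\in\Pm$. Moreover, $0\le g\le f\in I$
implies $g\in I$.}

Realize $a,b,c\in\Pm$ by disjoint sets of the same dimension. Then \ax{E1} and
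\ax{E4} say that
\[
a\sim b\iff a+c\sim b+c,\qquad\qquad a\sim b\ \Longrightarrow\ ac\sim bc .
\]
If $a-b=a'-b'$ with $a'\sim b'$, then $a+b'=a'+b\sim b+b'$, so $a\sim b$. If
$a\sim b$ and $a'\sim b'$, then $a+b'\sim b+b'\sim b+a'$, so $I$ is closed
under subtraction. It is closed under multiplication by members of $\Pm$, hence
by all members of $\Pp=\Pm-\Pm$. Finally, if $0\le g\le f\in I$, take $a$ as in
Lemma \ref{count}(2). Then $a\le a+g\le a+f$ and $a\sim a+f$, so $a\sim a+g$ by
Step 1.

\smallskip
\emph{Step 3. There is a proper filter $\U$, containing the cofinite sets, that
satisfies \eqref{sharp}.}

Let $e_A\in\Pp$ be the characteristic function of $\N^+\setminus A$, and put
\[
\U=\{A\subseteq\N\mid e_A\in I\}.
\]
This is a filter by Step 2, since $e_{A\cap B}\le e_A+e_B$, and $e_B\le e_A$
for $A\subseteq B$. If $A$ is the zero-set of $f\in\Pp$, then $f=fe_A$ and
$0\le e_A\le f^2$. Hence
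\begin{equation}\label{zero}
f\in I\iff\{n\mid f(n)=0\}\in\U .
\end{equation}
Since $\N^+\in\U$, the case $f=c_X-c_Y$ gives \eqref{sharp}. By \ax{E2},
$\{1\}\not\approx\emptyset$, so $\U$ is proper. By \ax{E3},
$\{n\}\approx\{n\}\times\{n+1\}\approx\{n+1\}$, so $\N\setminus\{n\}\in\U$ by
\eqref{sharp}.

\smallskip
\emph{Step 4. $\U$ is a quasi-selective ultrafilter.}

Let $0\le f\in\Pp$, and write $f=c_Y-c_X$. By \ax{E0}, $X\approx Z$ for some
$Z\subseteq Y$. By \eqref{sharp}, $f$ is $\U$-equivalent to
$c_Y-c_Z=c_{Y\setminus Z}$, which is nondecreasing. In particular, each $e_A$
is eventually constant on a set in $\U$, so $A$ or its complement is in $\U$.
Thus $\U$ is a nonprincipal ultrafilter, and the case $f\le\mathrm{id}$ shows
that it is quasi-selective.

\medskip
Conversely, let $\U$ be quasi-selective, and define $\approx$ by \eqref{sharp}.
Axioms \ax{E1}, \ax{E3} and \ax{E4} hold because
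$c_X-c_Y=c_{X\setminus Y}-c_{Y\setminus X}$, $c_{X\times Y}=c_Xc_Y$, and
$c_{\{P\}}$ is eventually $1$. If $[c_X]_\U\le[c_Y]_\U$, then by Lemma
\ref{basic}(1), applied to $\max(c_Y-c_X,0)$, the difference $c_Y-c_X$ is
non-negative and nondecreasing on a set in $\U$. Lemma \ref{layers} gives
$Z\subseteq Y$ with $X\approx Z$, and this proves \ax{E0}. The counting
function of a proper subset of $Y$ is eventually smaller than $c_Y$. Therefore
\begin{equation}\label{order}
[c_X]_\U<[c_Y]_\U\iff X\approx Z\text{ for some }Z\subsetneq Y ,
\end{equation}
and \ax{E2} is the trichotomy of the order of the ultrapower.

By Lemma \ref{count}(2), every subset of $\N^+$ is the zero-set of some
$c_X-c_Y$. So distinct ultrafilters give distinct relations, and \eqref{sharp}
defines a bijection.

The map in (1) is well defined and one-to-one by \eqref{sharp}, and it is onto
by Lemmas \ref{basic}(1) and \ref{count}(1). Any two numerosities have disjoint
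representatives of the same dimension, again by Lemma \ref{count}(1). Counting
functions turn disjoint unions into sums and Cartesian products into products.
So the operations of $\Nk$ are well defined and are carried to those of
$\Pp_\U$. The same holds for the order, by \eqref{order}. Finally, (2) follows
from \eqref{sharp} and the last clause of Lemma \ref{layers}.
\end{proof}

\section{Final remarks}\label{fin}

By \eqref{zero} and Theorem \ref{main}(1), $\Pp/I$ is a discretely ordered
commutative ring whose non-negative part is $\Nk$. Since counting functions
generate $\Pp$, the quotient map is the only homomorphism sending each $c_X$ to
$\nk(X)$. This is the description of the ring of numerosities given in
\cite[Theorem 5.2]{bdf}, with the power series removed. The classification of
equinumerosities that need not satisfy \ax{E0}, in \cite[Section 4]{bdf}, is a
separate result, which we neither use nor reprove.

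In the proof of Theorem \ref{constr}, \CH\ is used only for the isomorphism
between $M$ and its own ultrapower. The back-and-forth argument behind that
general fact is the only transfinite recursion involved, and it has nothing to
do with colorings. Thus the conclusion of the theorem holds for every selective
$\U$ such that $M\cong M^{\N}/\U$. Condition \ax{W5} is what the isomorphism
contributes: with $\W_0$ in place of $\W$, the definition of $\V$ would simply
return $\U$.

\end{document}
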